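# Complete group topologies on graph products and the Polish Direct Summand Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every completely metrizable or locally compact group topology on a graph product of arbitrary groups has an explicit open subgroup: the direct product of finitely many vertex groups and a central bounded-plus-divisible group. This strengthens and corrects the main theorems of Paolini and Shelah. It gives a necessary and sufficient condition, in ZFC, for the whole graph product to admit a Polish group topology. We also settle their Polish Direct Summand Conjecture: part (1) is true, while parts (2) and (3) fail for a pro-$p$ group. Finally, we solve their problem of determining which graph products embed into a Polish group, or into a non-Archimedean Polish group.

## 1. Introduction

Let $\Gamma=(V,E)$ be a graph, with $E$ a symmetric irreflexive relation, and let $(G_a)_{a\in V}$ be nontrivial groups. The *graph product* $G$ is the free product of the $G_a$ modulo the relations $[G_a,G_b]=1$ for $(a,b)\in E$. For $S\subseteq V$, let $G_S=\langle G_a:a\in S\rangle$. Let $U$ be the set of vertices adjacent to all other vertices, and put $N=V\setminus U$. Then
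$$G=G_N\times\bigoplus_{a\in U}G_a .$$
We write $\mathfrak c=2^{\aleph_0}$, and $H^{(\kappa)}$ for the direct sum of $\kappa$ copies of $H$. For brevity, we call a topological group *complete* if it is completely metrizable or locally compact Hausdorff. Homomorphisms, embeddings and direct factors are meant in the sense of abstract groups. We work in ZFC.

### Previous results

Every complete group topology on a nontrivial free product is discrete, by Morris–Nickolas [MN] and Slutsky [Sl], following Dudley's theorem on free groups [Du]. Conner–Corson [CC] and Kramer–Varghese [KV] proved automatic continuity results for graph products.

After treating cyclic vertex groups in [PS2], Paolini and Shelah [PS1, Theorems 5–7] gave algebraic necessary conditions for $G$ to admit a Polish group topology, and a characterization after the deletion of finitely many vertices. They formulated the Polish Direct Summand Conjecture [PS1, Conjecture 13] to address the remaining obstacle. They also asked which graph products embed into Polish groups [PS1, Problem 3], having answered this for cyclic vertex groups in [PS3].

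Recently Herzog, Paolini and Shelah [HPS] classified the Polish modules over a countable ring that are direct sums of countable modules. Over $\mathbb Z$, this settles the case of a complete graph with countable abelian vertex groups.

**A correction.** Theorem 5(b), Theorem 6(1)(h) and Corollaries 9 and 10 of [PS1], as stated in the arXiv version, exclude uncountably many Prüfer summands. This is incorrect, as shown by the compact metrizable group
$$(\mathbb R/\mathbb Z)^\omega\cong\mathbb Q^{(\mathfrak c)}\oplus\bigoplus_p\mathbb Z(p^\infty)^{(\mathfrak c)} .$$
In the lemma excluding these summands, the last term of the iterated equation should involve the unknown $d_{n+1}$, not the parameter $h_{n+1}$. For direct sums of countable abelian groups, the correct statement follows from [HPS]. We use no result of [PS1] or [HPS] in our proofs.

### New results

For a group $H$, let $D(H)$ be the largest divisible subgroup of the centre $Z(H)$. For $m\ge1$ put
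$$R_m(H)=\{z\in Z(H):z^m\in D(H)\}.$$
This is the direct sum of $D(H)$ and an abelian group of exponent dividing $m$. For finite $F\subseteq U$ put
$$K(F,m)=G_F\times\bigoplus_{a\in U\setminus F}R_m(G_a).$$

**Theorem A.** *For every complete group topology on $G$, some $K(F,m)$ is open. One can choose $F$ so that $|G_a|\ge\mathfrak c$ for all $a\in F$. Conversely, every complete group topology on any $K(F,m)$ extends uniquely to a complete group topology on $G$ in which $K(F,m)$ is open.*

This describes the topologies themselves, and it needs neither separability nor any assumption on the vertex groups.

Let $\mathcal S$ be the countable set of groups $\mathbb Q$, $\mathbb Z(p^\infty)$ and $\mathbb Z/p^k$, with $p$ prime and $k\ge1$. For $s\in\mathcal S$, let $r_s(H)$ be the largest cardinal $\kappa$ such that $s^{(\kappa)}$ is a direct factor of $H$. Section 5 shows that it exists and computes it as a dimension. Put
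$$\rho_s=\sum_{a\in U}r_s(G_a).$$
Given $F$ and $m$, write $\bigoplus_{a\in U\setminus F}R_m(G_a)\cong\bigoplus_{s\in\mathcal S}s^{(\lambda_s)}$. Let $B(F,m)$ be the abelian group obtained by replacing each uncountable $\lambda_s$ by $\mathfrak c$.

Let $\mathcal C$ stand for any one of "Polish", "non-Archimedean Polish" and "locally compact Polish". A *$\mathcal C$-topology* is a group topology of that kind.

**Theorem B.** *$G$ has a $\mathcal C$-topology if and only if there are a finite $F\subseteq U$ and $m\ge1$ such that:*

1. *$N$ is countable, and $G_a$ is countable for every $a\in N$;*
2. *the indices $[G_a:R_m(G_a)]$, $a\in U\setminus F$, are countable, and all but countably many equal $1$;*
3. *every $\rho_s$ is countable or equal to $\mathfrak c$;*
4. *$G_F\times B(F,m)$ has a $\mathcal C$-topology.*

Every group is a graph product on at most one vertex, so some condition on finitely many vertex groups has to remain. Theorem D shows that the factor $B(F,m)$ cannot be dropped from (4). For a large class of vertex groups, however, (4) can be resolved vertex by vertex.

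**Theorem C.** *Suppose that each $G_a$ has trivial centre or has cardinality less than $\mathfrak c$. Put $F=\{a\in V:|G_a|\ge\mathfrak c\}$. Then $G$ has a $\mathcal C$-topology if and only if all of the following hold:*

- *$F$ is a finite subset of $U$, and each $G_a$ with $a\in F$ has a $\mathcal C$-topology;*
- *conditions (1)–(3) hold for this $F$ and some $m$;*
- *if $\rho_{\mathbb Z(p^\infty)}=\mathfrak c$ for some $p$, then $\rho_{\mathbb Q}=\mathfrak c$.*

Part (1) of the Polish Direct Summand Conjecture says that a Polish group with an uncountable direct factor $s^{(\lambda)}$, where $s=\mathbb Q$ or $\mathbb Z/p^k$, has a direct factor $s^{(\mathfrak c)}$. Part (3) says that if $G_1\times G_2$ has a Polish group topology, then $G_1$ is the direct product of a group with a Polish group topology and a direct sum of such groups $s$. Part (2) is the case of part (3) in which $G_2$ is itself such a direct sum.

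**Theorem D.**

(a) *If $H$ is a Polish group, then each $r_s(H)$ is countable or equal to $\mathfrak c$. If $r_{\mathbb Z(p^\infty)}(H)=\mathfrak c$ for some $p$, then $r_{\mathbb Q}(H)=\mathfrak c$. In particular, part (1) of the conjecture is true.*

(b) *For every prime $p$ there is a group $H$ with no nontrivial abelian direct factor such that $H\times(\mathbb Z/p)^{(\mathfrak c)}$ is isomorphic to a metrizable pro-$p$ group, while $H\times C$ has no Polish group topology for any countable abelian $C$. In particular, parts (2) and (3) are false, even if arbitrary abelian direct factors are allowed in their conclusions.*

**Theorem E.** *$G$ embeds into a Polish group (respectively, a non-Archimedean Polish group) if and only if every $G_a$ does and $V$ has a separable metrizable topology in which*
$$E^*=E\cup\{(a,a):G_a\text{ is abelian}\}$$
*is closed in $V\times V$.*

## 2. Standard facts

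We use the structure theory of divisible and of bounded abelian groups [Fu], and the following facts.

**(F1)** [Gr] The group $G_S$ is the graph product over the induced subgraph on $S$. Killing the other vertex groups defines a retraction $\pi_S:G\to G_S$; we write $\pi_a=\pi_{\{a\}}$. We have $\bigcap_iG_{S_i}=G_{\bigcap_i S_i}$. Embeddings of the vertex groups induce an embedding of graph products. If $a\in S$ and $\Lambda$ is the set of neighbours of $a$ in $S$, then
$$G_S=G_{S\setminus\{a\}}*_{G_\Lambda}(G_\Lambda\times G_a).$$

**(F2)** [Du] A homomorphism from a complete group to a free group has open kernel.

**(F3)** [MN, Sl] A homomorphism from a complete group to a free product has open kernel, unless its image lies in a conjugate of a factor.

**(F4)** (Pettis, Mycielski; [Ke, 9.9, 19.1, 21.6].) If $X$ is a nonmeagre analytic subset of a Polish group, then $X^{-1}X$ is an identity neighbourhood. An analytic subgroup is either open, and so of countable index, or meagre and of index $\mathfrak c$.

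**(F5)** (Uspenskij; [Ke, 9.18].) Every Polish group embeds into $\operatorname{Homeo}([0,1]^\omega)$. The homeomorphism group of any compact metrizable space is Polish. The non-Archimedean Polish groups are, up to isomorphism, the closed subgroups of $\operatorname{Sym}(\omega)$.

In the *Choquet game* on a nonempty space, players I and II alternately choose nonempty open sets, each contained in the previous one. Player II wins if the intersection is nonempty. The space is *Choquet* if II has a winning strategy. Completely metrizable spaces and locally compact Hausdorff spaces are Choquet. Choquet spaces are Baire, with no separation axiom needed [Ke, §8.C].

## 3. Homomorphisms into direct sums

**Lemma 1.** *Let $L$ be a Choquet topological group, not necessarily Hausdorff.*

(a) *A closed subgroup that is not open has index at least $\mathfrak c$.*

(b) *Let $(L_i)_{i\in I}$ be closed subgroups such that each element of $L$ lies in all but finitely many $L_i$. Then there is a finite $F\subseteq I$ such that $\bigcap_{i\notin F}L_i$ is open and $[L:L_i]\ge\mathfrak c$ for all $i\in F$.*

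*Proof.* (a) Such a subgroup $M$ has empty interior. So every nonempty open set $O$ contains points $x,y$ with $x^{-1}y\notin M$. As $M$ is closed, $O$ has nonempty open subsets $O_0,O_1$ with $O_0^{-1}O_1\cap M=\emptyset$. Build a binary tree of plays in which II follows a winning strategy and I answers each move $O$ by either $O_0$ or $O_1$. Each branch yields a point, and distinct branches yield points in distinct left cosets.

(b) Put $\sigma(g)=\{i:g\notin L_i\}$. The sets $\{g:|\sigma(g)|\le n\}$ are closed and cover $L$, so one of them has nonempty interior $O$. Choose $g\in O$ with $|\sigma(g)|$ maximal, and put $F=\sigma(g)$.

The set $O\setminus\bigcup_{i\in F}L_i$ is an open neighbourhood of $g$. By maximality, each of its elements $h$ satisfies $\sigma(h)=F$. Thus the subgroup $\bigcap_{i\notin F}L_i$ has an interior point, and is open. It remains open if we remove from $F$ those $i$ for which $L_i$ is open. Now apply (a). ∎

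The next lemma transfers the Choquet property along an arbitrary homomorphism to an abelian group, in a topology that also records divisibility. The nested equations in its proof go back to Dudley [Du] and Shelah [Sh].

**Lemma 2.** *Let $L$ be a complete group and $\phi:L\to A$ a homomorphism to an abelian group. The sets*
$$m\phi(W)=\{m\phi(w):w\in W\},$$
*where $m\ge1$ and $W$ is an open identity neighbourhood in $L$, form a base of open neighbourhoods of $0$ for a Choquet group topology on $A$.*

*Proof.* If $w^k\in W$ for all $w\in W'$, then $mk\phi(W')\subseteq m\phi(W)$. Hence the given sets form a filter base. If $W'W'^{-1}\subseteq W$, then $m\phi(W')-m\phi(W')\subseteq m\phi(W)$, so they define a group topology. They are open because $wW'\subseteq W$ implies $m\phi(w)+m\phi(W')\subseteq m\phi(W)$.

Player II will answer the $n$th move $O_n$ of player I with a set $a_n+m_n\phi(W_n)\subseteq O_n$. In the locally compact case, all $W_n$ are taken relatively compact. In the completely metrizable case, fix a complete compatible metric. The first answer is otherwise arbitrary.

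Suppose I plays $O_{n+1}\subseteq a_n+m_n\phi(W_n)$. Choose $h_n\in W_n$ with
$$a_{n+1}:=a_n+m_n\phi(h_n)\in O_{n+1}.$$
By the first paragraph, there are a multiple $m_{n+1}=c_nm_n$ of $m_n$ and an open identity neighbourhood $W_{n+1}$ with $a_{n+1}+m_{n+1}\phi(W_{n+1})\subseteq O_{n+1}$. The map $f_n(x)=h_nx^{c_n}$ is continuous on $L$, and $f_n(1)\in W_n$. Shrink $W_{n+1}$ so that
$$f_n(\overline{W_{n+1}})\subseteq W_n .$$
In the metrizable case, also require that $f_j\circ\dots\circ f_n(\overline{W_{n+1}})$ have diameter less than $2^{-n}$ for every $j\le n$.

There are points $x_n\in\overline{W_n}$ with $x_n=f_n(x_{n+1})$ for all $n$. In the locally compact case, this holds because an inverse limit of nonempty compact Hausdorff spaces is nonempty. In the metrizable case, take $x_j=\lim_nf_j\circ\dots\circ f_n(1)$; the sequence is Cauchy by the two requirements above.

It follows that $x_n\in W_n$ and
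$$a_n+m_n\phi(x_n)=a_n+m_n\phi(h_n)+m_{n+1}\phi(x_{n+1})=a_{n+1}+m_{n+1}\phi(x_{n+1}).$$
This element is independent of $n$, so it lies in every move of player II. ∎

We deduce an analogue of Chase's lemma [Ch] for complete groups.

**Proposition 3.** *Let $L$ be complete, and let $\phi:L\to A=\bigoplus_{i\in I}A_i$ be a homomorphism, with all $A_i$ abelian. There are $m\ge1$, an identity neighbourhood $W$ and a finite $F\subseteq I$ such that $|A_i|\ge\mathfrak c$ for $i\in F$, and*
$$m\phi(w)_i\in D(A_i)\qquad\text{for all }w\in W,\ i\notin F.$$

*Proof.* Give $A$ the topology of Lemma 2, and put $B_i=\bigoplus_{j\ne i}A_j$. Apply Lemma 1(b) to the closures $\overline{B_i}$. We obtain $F$, $m$ and $W$ such that $|A_i|\ge[A:\overline{B_i}]\ge\mathfrak c$ for $i\in F$, and $m\phi(W)\subseteq\overline{B_i}$ for all $i\notin F$.

Fix $i\notin F$. For every $k\ge1$, the set $km\phi(W)$ is a neighbourhood of $0$, so
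$$\overline{B_i}\subseteq B_i+km\phi(W)\subseteq B_i+k\overline{B_i}.$$
Hence the projection of $\overline{B_i}$ to $A_i$ is divisible. It contains $m\phi(w)_i$ for all $w\in W$. ∎

## 4. Proof of Theorem A

Fix a complete group topology on $G$. Open subgroups are closed, and so are again complete.

**Step 1: $G_U$ is open.** This step is close to arguments in [CC] and [KV].

For $a\in N$, choose $b\ne a$ not adjacent to $a$. By (F3), the surjection $\pi_{\{a,b\}}:G\to G_a*G_b$ has open kernel. So $\ker\pi_a$ is open.

We show by induction on $|S|$ that $\ker\pi_S$ is open for every finite $S\subseteq N$. The case $S=\emptyset$ is trivial. For $a\in S$, the subgroup $L=\ker\pi_a\cap\ker\pi_{S\setminus\{a\}}$ is open by induction, and $\pi_S(L)=L\cap G_S$. This normal subgroup of $G_S$ meets both factors of the amalgam in (F1) trivially. It therefore acts freely on the Bass–Serre tree, and is free. By (F2), $L\cap\ker\pi_S$ is open, which completes the induction.

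For $a\in N$, an element $g$ lies in $G_{V\setminus\{a\}}$ if and only if $\pi_S(g)\in G_{S\setminus\{a\}}$ for all finite $S\subseteq N$. Indeed, $g=\pi_N(g)\pi_U(g)$, and $\pi_N(g)=\pi_S(g)$ for some such $S$. Each $\pi_S$ is locally constant, so $G_{V\setminus\{a\}}$ is closed.

By Lemma 1(b), there is a finite $S\subseteq N$ such that
$$\bigcap_{a\in N\setminus S}G_{V\setminus\{a\}}=G_{S\cup U}$$
is open. Its intersection with $\ker\pi_S$ is $G_U$.

**Step 2: reduction to the centres.** For $a\in U$, the centralizer of $G_a$ in $G_U$ is the closed subgroup $Z(G_a)\times G_{U\setminus\{a\}}$. Each element of $G_U$ lies in all but finitely many of these subgroups. Lemma 1(b) gives a finite $F_1\subseteq U$, with $|G_a|\ge\mathfrak c$ for $a\in F_1$, such that
$$L_1=G_{F_1}\times\bigoplus_{a\in U\setminus F_1}Z(G_a)$$
is open.

**Step 3: reduction to the groups $R_m(G_a)$.** Apply Proposition 3 to the projection $L_1\to\bigoplus_{a\in U\setminus F_1}Z(G_a)$, obtaining $m$, $W$ and a finite set $F_2$. Then $W\subseteq K(F_1\cup F_2,m)$. So this subgroup is open, and $|G_a|\ge\mathfrak c$ for all $a\in F_1\cup F_2$.

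**The converse.** Put $K=K(F,m)$. Then $G=K\,G_{V\setminus F}$, and $G_{V\setminus F}$ centralizes $K$. So $K$ is normal, and $G$ acts on it by inner automorphisms of $K$. These are continuous in every group topology on $K$. The identity neighbourhoods of $K$ therefore define a group topology on $G$, the unique extension in which $K$ is open. As a space, $G$ is then a topological sum of copies of $K$, so it is complete if $K$ is. ∎

**Corollary 4.** *Suppose $|G_a|<\mathfrak c$ for all $a\in U$. Then $Z(G)$ is open in every complete group topology on $G$. Moreover, the following are equivalent:*

- *$G$ has a nondiscrete completely metrizable group topology;*
- *$G$ has a nondiscrete locally compact Hausdorff group topology;*
- *$|R_m(G_U)|\ge\mathfrak c$ for some $m$.*

*Proof.* In any complete group topology, some $K(\emptyset,m)=R_m(G_U)$ is open, and this subgroup is central. If the topology is nondiscrete, this subgroup has cardinality at least $\mathfrak c$ by Lemma 1(a).

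Conversely, suppose $|R_m(G_U)|\ge\mathfrak c$. Since $\mathfrak c$ has uncountable cofinality, $R_m(G_U)$ contains some $s^{(\mathfrak c)}$. So it contains a copy of $\mathbb R$ or of $(\mathbb Z/p)^\omega$. Give this central subgroup its usual topology and declare it open. ∎

## 5. Abelian direct factors and Theorem D

Let $e_s\in s$ be $1$ if $s=\mathbb Q$, and a fixed element of prime order otherwise. For a group $H$ with commutator subgroup $H'$, put
$$Z_s(H)=\{f(e_s):f\in\operatorname{Hom}(s,Z(H))\}.$$
The following table computes $Z_s(H)$ and defines a subgroup $M_s(H)\supseteq H'$. Here $A[n]$ is the subgroup of $A$ annihilated by $n$.

| $s$ | $Z_s(H)$ | $M_s(H)$ |
|---|---|---|
| $\mathbb Q$ | $D(H)$ | $\{h:h^n\in H'\text{ for some }n\ge1\}$ |
| $\mathbb Z(p^\infty)$ | $D(H)[p]$ | $H'$ |
| $\mathbb Z/p^k$ | $\{z^{p^{k-1}}:z\in Z(H)[p^k]\}$ | $\{ch^{p^k}:c\in H',\ h\in H\}$ |

Let $Q_s(H)$ be the image of $Z_s(H)$ in $H/M_s(H)$. It is a vector space over $\mathbb Q$ in the first row, and over $\mathbb F_p$ in the other two. Define
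$$r_s(H)=\dim Q_s(H).$$
Both $Z_s$ and $M_s$ commute with direct sums, so $r_s(\bigoplus_i H_i)=\sum_i r_s(H_i)$. For $s,t\in\mathcal S$, the table gives $r_s(t)=1$ if $s=t$, and $r_s(t)=0$ otherwise.

Call $\Sigma\subseteq\mathcal S$ *bounded* if it contains only finitely many finite groups. The next lemma shows in particular that $r_s$ agrees with the definition in the introduction.

**Lemma 5.** *Let $\Sigma$ be bounded. Then $H$ has a direct factor isomorphic to $B=\bigoplus_{s\in\Sigma}s^{(\kappa_s)}$ if and only if $\kappa_s\le r_s(H)$ for all $s\in\Sigma$.*

*Proof.* Necessity follows from additivity. Additivity also shows that splitting off copies of some members of $\mathcal S$ does not change $r_t$ for the other members $t$. So for sufficiency we need only treat two cases: $\Sigma=\{\mathbb Z/p^k\}$, and $\Sigma$ consisting of divisible groups.

For each $s\in\Sigma$, choose $\kappa_s$ homomorphisms $s\to Z(H)$ whose values at $e_s$ are linearly independent in $Q_s(H)$. Together they define $f:B\to Z(H)$. It suffices to find a homomorphism $q:H\to B$ with $qf=\mathrm{id}$, since then $H=\ker q\times f(B)$.

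In the first case, the induced map $B\to H/M_s(H)$ is injective on $B[p]$, hence injective. It has a left inverse because $B$ is an injective $\mathbb Z/p^k$-module.

In the second case, consider the induced map $B\to H/H'$. Independence in $Q_{\mathbb Q}(H)$ shows that its kernel is torsion. Independence in the spaces $Q_{\mathbb Z(p^\infty)}(H)$ shows that its kernel has no element of prime order. So the map is injective, and it has a left inverse because $B$ is divisible. ∎

### Proof of Theorem D(a)

The argument uses (F4) in the way that [HPS] does for indices of definable subgroups of Polish modules.

Let $H$ be Polish. The group $P_s=\operatorname{Hom}(s,Z(H))$ is a closed subgroup of the countable power $Z(H)^s$, so it is Polish. The subgroup $H'$ is a countable union of continuous images of finite powers of $H$. Hence $H'$ and all the $M_s(H)$ are analytic.

The surjection $P_s\to Q_s(H)$ given by $f\mapsto f(e_s)M_s(H)$ therefore has analytic kernel. By (F4), $Q_s(H)$ is countable or has cardinality $\mathfrak c$. So $r_s(H)$ is countable or equal to $\mathfrak c$. With Lemma 5, this proves part (1) of the conjecture.

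Now suppose $r_{\mathbb Q}(H)$ is countable. The kernel of $P_{\mathbb Q}\to Q_{\mathbb Q}(H)$ then has countable index, so it is nonmeagre. It is the union of the analytic subgroups
$$T_n=\{f\in P_{\mathbb Q}:f(n)\in H'\},\qquad n\ge1.$$
Thus some $T_n$ is nonmeagre, and has countable index by (F4). The homomorphism $f\mapsto f(n)H'$ maps $P_{\mathbb Q}$ onto $D(H)H'/H'$ with kernel $T_n$. So $D(H)H'/H'$ is countable. It contains every $Q_{\mathbb Z(p^\infty)}(H)$, and hence every $r_{\mathbb Z(p^\infty)}(H)$ is countable. ∎

### Proof of Theorem D(b)

Let $X=\mathbb F_p^{\,\omega}$ and $M=\mathbb F_p^{\,\omega\times\omega}$. For $x,y\in X$, let $x\otimes y\in M$ be the matrix $(x_iy_j)$. Define a group $P=X\times X\times M$ by
$$(x,y,z)(x',y',z')=(x+x',\ y+y',\ z+z'+x\otimes y').$$
With the product topology, $P$ is the inverse limit of its finite truncations, so it is a metrizable pro-$p$ group. We identify $M$ with the central subgroup $0\times0\times M$. The commutator of $(x,y,z)$ and $(x',y',z')$ is
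$$x\otimes y'-x'\otimes y. \tag{$*$}$$

The rank of a matrix is the dimension of the span of its columns. Let $M_0$ be the space of finite-rank matrices, which is the span of all $x\otimes y$. Put
$$H=X\times X\times M_0\le P.$$
A diagonal matrix lies in $M_0$ only if it has finitely many nonzero entries, so $\dim M/M_0=\mathfrak c$. Choose a vector space complement $B$ to $M_0$ in $M$. Then
$$P=H\times B,\qquad B\cong(\mathbb Z/p)^{(\mathfrak c)}.$$
By $(*)$, $Z(H)=H'=M_0$. An abelian direct factor of $H$ is central and meets $H'$ trivially, so it is trivial.

Suppose that $H\times C$ has a Polish group topology, with $C$ countable abelian. Its centre $Z=M_0\times C$ is closed, hence Polish. Let $Y_n\subseteq M_0$ be the set of products of $n$ commutators. It is analytic, and by $(*)$ its members have rank at most $2n$.

The countably many sets $Y_n+c$, with $n\geq 1$ and $c\in C$, cover $Z$. So some $Y_n$ is nonmeagre in $Z$. By (F4), $Y_n-Y_n$ is a neighbourhood of $0$ in $Z$. It consists of matrices of rank at most $4n$.

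Choose linearly independent vectors $x_{\alpha,i}\in X$, for $\alpha<\omega_1$ and $0\le i\le2n$, and put
$$z_\alpha=\sum_{i=0}^{2n}x_{\alpha,i}\otimes x_{\alpha,i}.$$
For $\alpha\ne\beta$, the matrix $z_\alpha-z_\beta$ has rank $4n+2$, so it is not in $Y_n-Y_n$. Thus $\{z_\alpha:\alpha<\omega_1\}$ is an uncountable discrete subset of the Polish space $Z$, a contradiction.

Taking $G_1=H$ and $G_2=B$ refutes parts (2) and (3) of the conjecture. ∎

The group $P$ is the graph product of $H$ and $\mathfrak c$ copies of $\mathbb Z/p$ over a complete graph. No subproduct on countably many vertices that includes $H$ has a Polish group topology. Every $F$ satisfying condition (2) of Theorem B includes the vertex of $H$. So $B(F,m)$ cannot be omitted from Theorem B, and the hypothesis of Theorem C cannot be omitted, even under CH.

## 6. Proofs of Theorems B and C

**Lemma 6.** *Suppose $R=R_m(H)$ has countable index in $H$. Write $R\cong\bigoplus_s s^{(\lambda_s)}$ and put $\Sigma=\{s:\lambda_s>\aleph_0\}$. Then $\Sigma$ is bounded, and*
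$$H\cong C\times\bigoplus_{s\in\Sigma}s^{(\lambda_s)}$$
*for a countable group $C$. In particular, $r_s(H)=\lambda_s$ for $s\in\Sigma$, and $r_s(H)$ is countable otherwise.*

*Proof.* The finite members of $\Sigma$ have order dividing $m$, so $\Sigma$ is bounded. Choose a countable subgroup $C_0$ with $H=C_0R$. Fix a decomposition of $R$ into members of $\mathcal S$. Let $R_0$ be a sum of countably many of the summands that contains $C_0\cap R$ and all summands of type outside $\Sigma$. Let $B$ be the sum of the remaining summands.

Then $C=C_0R_0$ is a countable subgroup, and $C\cap R=(C_0\cap R)R_0=R_0$. Since $B$ is central, $H=C\times B$. The last assertion follows by additivity. ∎

**Proposition 7.** *Suppose $R_m(H)$ has countable index in $H$ for some $m$. Then $H$ has a $\mathcal C$-topology if and only if its invariants $r_s(H)$ satisfy the two conditions in Theorem D(a).*

*Proof.* Necessity is Theorem D(a). Conversely, Lemma 6 gives $H\cong C\times\bigoplus_{s\in\Sigma}s^{(\mathfrak c)}$, where $C$ is countable, $\Sigma$ is bounded, and $\Sigma$ contains $\mathbb Q$ if it contains any divisible group. Give $C$ the discrete topology. For finite $s$ we have $s^{(\mathfrak c)}\cong s^\omega$, which is compact, metrizable and non-Archimedean. It remains to treat
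$$A=\mathbb Q^{(\mathfrak c)}\oplus\bigoplus_{p\in\Pi}\mathbb Z(p^\infty)^{(\mathfrak c)}$$
for a set $\Pi$ of primes.

Let $Y$ be a divisible abelian group of cardinality at most $\mathfrak c$ that has an element of infinite order and satisfies $Y[p]\ne0$ exactly for $p\in\Pi$. Then $Y^\omega$ is divisible and has the same torsion-free rank and $p$-ranks as $A$. Hence $Y^\omega\cong A$.

Taking for $Y$ the discrete group $\mathbb Q\oplus\bigoplus_{p\in\Pi}\mathbb Z(p^\infty)$ gives a non-Archimedean Polish topology on $A$.

For a compact metrizable topology, take for $Y$ the Pontryagin dual of the discrete group $\Lambda=\mathbb Z[1/p:p\notin\Pi]$. It is divisible because $\Lambda$ is torsion-free. It maps onto $\mathbb R/\mathbb Z$, and $Y[p]$ is the dual of $\Lambda/p\Lambda$. So it has the required properties. ∎

Under conditions (1) and (2) of Theorem B, Proposition 7 applies to $G_S$ for every $S\subseteq V\setminus F$. This gives the corrected form of the characterization modulo finitely many vertices in [PS1].

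### Proof of Theorem B

We have
$$G/K(F,m)\cong G_N\times\bigoplus_{a\in U\setminus F}G_a/R_m(G_a).$$
So (1) and (2) together say exactly that $K(F,m)$ has countable index.

We claim that (1)–(3) imply $K(F,m)\cong G_F\times B(F,m)$. Apply Lemma 6 to $T=G_{U\setminus F}$, noting that $R_m(T)=\bigoplus_{a\in U\setminus F}R_m(G_a)$. If $\lambda_s$ is uncountable, then $\rho_s=r_s(G_F)+\lambda_s$, and this equals $\mathfrak c$ by (3). Thus all $\lambda_s\le\mathfrak c$, and $r_s(G_F)=\mathfrak c$ for every $s$ in the bounded set
$$\Sigma'=\{s:\aleph_0<\lambda_s<\mathfrak c\}.$$
By Lemma 5, $B'=\bigoplus_{s\in\Sigma'}s^{(\mathfrak c)}$ is a direct factor of $G_F$. Since $B'\cong B'\times B'$, we get $G_F\cong G_F\times B'$. Therefore
$$K(F,m)=G_F\times R_m(T)\cong G_F\times B'\times R_m(T)\cong G_F\times B(F,m),$$
as claimed.

Suppose $G$ has a $\mathcal C$-topology. By Theorem A, some $K(F,m)$ is open. It has countable index and inherits a $\mathcal C$-topology. This gives (1) and (2). Theorem D(a), applied to the open subgroup $G_U$, gives (3). The claim gives (4).

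Conversely, (1)–(4) and the claim give a $\mathcal C$-topology on the countable-index subgroup $K(F,m)$. Its extension from Theorem A is a $\mathcal C$-topology on $G$. ∎

### Proof of Theorem C

Suppose $G$ has a $\mathcal C$-topology. By Theorem A, $K(F',m)$ is open for some $m$ and some finite $F'\subseteq F\cap U$. So (1) and (2) hold for $F'$. If $a\in F\setminus F'$, then $G_a$ is uncountable and $R_m(G_a)=1$, contradicting (1) or (2). Hence $F=F'$.

For $a\in F$, the normal subgroup $G_{V\setminus\{a\}}$ is the centralizer of $G_a$, so it is closed. The quotient topology is then a $\mathcal C$-topology on $G_a$. The conditions on the $\rho_s$ follow from Theorem D(a) applied to $G_U$.

Conversely, suppose the listed conditions hold, and put $T=G_{U\setminus F}$. For $a\in F$ the group $G_a$ has trivial centre, so $r_s(G_a)=0$. Hence $r_s(T)=\rho_s$ for all $s$. By (2) and Proposition 7, $T$ has a $\mathcal C$-topology. So does the finite product $G=G_N\times T\times\prod_{a\in F}G_a$, with the countable group $G_N$ discrete. ∎

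## 7. Proof of Theorem E

We treat both versions together. Call a group *embeddable* if it embeds into a Polish group (respectively, a non-Archimedean Polish group). Both classes of topological groups are closed under countable products. So a group is embeddable whenever countably many homomorphisms to embeddable groups separate its points.

### Necessity

Suppose $G$ is a subgroup of a Polish group $P$. Choose $g_a,h_a\in G_a\setminus\{1\}$, and choose them noncommuting if $G_a$ is nonabelian. The injection $a\mapsto(g_a,h_a)\in P^2$ induces a separable metrizable topology on $V$. We have $(a,b)\in E^*$ if and only if $[g_a,h_b]=1$, and this is a closed condition. The condition on the vertex groups is clear.

### Sufficiency for finite graphs

**Lemma 8.** *A graph product of finitely many embeddable groups is embeddable.*

*Proof.* We twist a product action by a cocycle with values in a Magnus-type algebra.

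In the Polish case, let $X=[0,1]^\omega$ and $k=\mathbb R$. In the non-Archimedean case, let $X=\omega$ and $k=\mathbb Q$, both discrete. By (F5), each $G_a$ acts faithfully on $X$ by homeomorphisms. It acts diagonally on $X^n$.

For $n\ge1$, fix a countable set $\Phi_n$ of continuous functions $X^n\to k$ such that each finite subset of $X^n$ is mapped injectively by some member. In the first case, a countable dense subset of $C(X^n,\mathbb R)$ will do. In the second, a single injection will do.

Consider the monoid on generators $t_a$, $a\in V$, with relations $t_at_b=t_bt_a$ for $(a,b)\in E$. Call an element *reduced* if no word representing it has two equal consecutive letters. The elements that are not reduced or have length greater than $n$ span an ideal of the monoid algebra over $k$. Let $\mathcal A_n$ be the quotient. It is a finite-dimensional graded algebra, the reduced elements of length at most $n$ form a basis, and $t_a^2=0$.

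Put $\Omega_n=(X^n)^V\times\mathcal A_n$. For $\varphi\in\Phi_n$, let $g\in G_a$ act on $\Omega_n$ by
$$(y,v)\longmapsto\Bigl(y',\ \bigl(1+(\varphi(gy_a)-\varphi(y_a))\,t_a\bigr)v\Bigr),$$
where $y'_a=gy_a$ and $y'_b=y_b$ for $b\ne a$. Since $(1+ct_a)(1+c't_a)=1+(c+c')t_a$, this is an action of $G_a$ by homeomorphisms. For adjacent $a$ and $b$ the two actions commute, because they use different coordinates of $y$ and $t_at_b=t_bt_a$. We obtain a homomorphism
$$\theta_{n,\varphi}:G\to\operatorname{Homeo}(\Omega_n).$$

The target is embeddable. In the Polish case, $\Omega_n$ is locally compact, Hausdorff and second countable, so its homeomorphisms extend to its metrizable one-point compactification. In the non-Archimedean case, $\Omega_n$ is countable.

It remains to show that these countably many homomorphisms separate points. Let $g\ne1$, and write $g=g_n\cdots g_1$ with $g_i\in G_{a_i}\setminus\{1\}$ and $n$ minimal. By minimality, $t_{a_n}\cdots t_{a_1}$ is reduced. Put $u_i=\pi_{a_i}(g_{i-1}\cdots g_1)$.

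By faithfulness, we can choose $x=(x_1,\dots,x_n)\in X^n$ with $g_iu_ix_i\ne u_ix_i$ for each $i$. Then choose $\varphi\in\Phi_n$ such that every
$$c_i=\varphi(g_iu_ix)-\varphi(u_ix)$$
is nonzero. Let $y_a=x$ for all $a\in V$. The second coordinate of $\theta_{n,\varphi}(g)(y,1)$ is
$$(1+c_nt_{a_n})\cdots(1+c_1t_{a_1}).$$
Its component of degree $n$ is $c_1\cdots c_n\,t_{a_n}\cdots t_{a_1}\ne0$. Hence $\theta_{n,\varphi}(g)\ne1$. ∎

### Sufficiency in general

Let $P$ be $\operatorname{Homeo}([0,1]^\omega)$ or $\operatorname{Sym}(\omega)$, according to the version being proved. Let $A=(\mathbb Q\oplus\mathbb Q/\mathbb Z)^\omega$. This is a countable power of a countable group, so it is embeddable. It is divisible with all ranks equal to $\mathfrak c$, so it contains every abelian group of cardinality at most $\mathfrak c$.

Let $V_{\mathrm{ab}}=\{a:G_a\text{ is abelian}\}$. Fix embeddings $\iota_a:G_a\to A$ for $a\in V_{\mathrm{ab}}$, and $\iota_a:G_a\to P$ for the other vertices.

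Fix a countable base $\mathcal B$ of $V$. A *cell* is a nonempty set of one of the following two kinds:

- a set $O\cap V_{\mathrm{ab}}$ with $O\in\mathcal B$, to which we assign the group $A$;
- a set $O\in\mathcal B$ with $(O\times O)\cap E^*=\emptyset$, to which we assign the group $P$.

A cell of the second kind is disjoint from $V_{\mathrm{ab}}$ and contains no edge.

Let $(O_1,\dots,O_l)$ be a finite tuple of pairwise disjoint cells. Form a graph on $\{1,\dots,l\}$ by joining $i\ne j$ when some edge of $\Gamma$ joins $O_i$ to $O_j$. Let $J$ be the graph product of the assigned groups over this graph. It is embeddable by Lemma 8.

Map $G_a$ into the $i$th vertex group of $J$ by $\iota_a$ if $a\in O_i$, and map it trivially if $a$ lies in no $O_i$. These maps respect the defining relations of $G$. Indeed, an edge between two cells maps to an edge, and an edge inside a cell occurs only when the assigned group is abelian. So each tuple gives a homomorphism $G\to J$, and there are only countably many tuples.

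Let $1\ne g\in G$, and choose a finite set $S=\{a_1,\dots,a_l\}$ with $g\in G_S$. Since $V$ is Hausdorff and $E^*$ is closed, there are pairwise disjoint sets $O_i\in\mathcal B$, with $a_i\in O_i$, such that
$$(O_i\times O_j)\cap E^*=\emptyset\quad\text{whenever }(a_i,a_j)\notin E^*,$$
including when $i=j$. Replace $O_i$ by $O_i\cap V_{\mathrm{ab}}$ when $a_i\in V_{\mathrm{ab}}$.

The result is a tuple of cells in whose graph $i$ and $j$ are joined exactly when $(a_i,a_j)\in E$. By (F1), the associated homomorphism is injective on $G_S$, so it does not kill $g$. Thus $G$ is embeddable. ∎
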